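# Complex braid groups are acylindrically hyperbolic modulo their centers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $B$ be the braid group of a finite irreducible complex reflection group of rank at least 2. Digne, Marin and Michel proved that $Z(U)\subset Z(B)$ for every finite index subgroup $U$. We prove that $B/Z(B)$ is acylindrically hyperbolic. It follows that every non-central subnormal subgroup of $B$, and every commensurated subgroup with infinite image in $B/Z(B)$, has centralizer exactly $Z(B)$. We also obtain unconditionally the properties of normal subgroups that Marin had deduced from a linearity conjecture. The same results hold for the fundamental groups of all complexified irreducible simplicial arrangements of rank at least 2.

## 1. Introduction

Let $W\subset \mathrm{GL}_n(\mathbf C)$ be a finite irreducible complex reflection group, with braid group $B$ and pure braid group $P$. The center $Z(B)$ is infinite cyclic [BMR, Be1]. The main theorem of Digne, Marin and Michel [DMM, Theorem 1.4] is:

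> **(DMM)** If $U$ has finite index in $B$, then $Z(U)\subset Z(B)$.

Garnier [Ga] later gave a Garside-theoretic proof covering $G_{31}$, where [DMM] uses a computer.

### Previous results

Two stronger statements are known for some $W$.

1. Calvez and Wiest [CW] proved that $B/Z(B)$ is acylindrically hyperbolic when $W$ is real of rank at least 2. This means that it has a non-elementary acylindrical action on a hyperbolic space [Os]. Their theorem transfers directly to Shephard groups and to $G(de,e,n)$ with $d\ge2$, and rank 2 is elementary. It leaves out
$$G(e,e,n)\ \ (e,n\ge3),\qquad G_{24},\ G_{27},\ G_{29},\ G_{31},\ G_{33},\ G_{34}.\tag{$*$}$$

2. Suppose $B$ has a faithful Zariski-dense linear representation. Marin [Ma1], [Ma2, §7] deduced that two non-central normal subgroups have non-central intersection, that the Fitting subgroup is the center, and that the Frattini subgroup is trivial. Such representations exist outside the list $(*)$, and for $G_{31}$ [DMM, §5]. For the rest of $(*)$ their existence is conjectured in [Ma2].

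### New results

**Theorem A.** *For every finite irreducible complex reflection group of rank at least 2, the group $B/Z(B)$ is acylindrically hyperbolic and has no nontrivial finite normal subgroup.*

**Theorem B.** *Let $G$ be the fundamental group of the complexified complement of an irreducible real simplicial arrangement of rank at least 2. Then $Z(G)\cong\mathbf Z$, and $G/Z(G)$ is torsion-free and acylindrically hyperbolic.*

To my knowledge, acylindrical hyperbolicity is new for the family and the six exceptional groups in $(*)$, and for general simplicial arrangements.

A subgroup $U\le U'$ is *commensurated* in $U'$ if $U\cap gUg^{-1}$ has finite index in $U$ for all $g\in U'$. Call $U\le G$ *subcommensurated* if there is a chain $U=U_0\le\dots\le U_k=G$ with each term commensurated in the next. The following theorem extends (DMM) to subgroups of infinite index.

**Theorem C.** *Let $G$ be a braid group as in Theorem A or a group as in Theorem B, and put $Z=Z(G)$. Let $U\le G$ be subcommensurated, with infinite image in $G/Z$. Then:*

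1. *$U/(U\cap Z)$ is acylindrically hyperbolic and has no nontrivial finite normal subgroup.*
2. *There are $a,b\in U$ with $C_G(a)=\langle a\rangle\times Z$, $C_G(b)=\langle b\rangle\times Z$ and $C_G(a)\cap C_G(b)=Z$. In particular $C_G(U)=Z$.*
3. *If two normal subgroups of $U$ are not contained in $Z$, neither is their intersection.*
4. *The Fitting subgroup of $U$ is $U\cap Z$, and its Frattini subgroup is trivial.*

*The hypothesis holds for every subnormal subgroup of a finite index subgroup of $G$ that is not contained in $Z$.*

Parts 3 and 4 give Marin's three conclusions for every $W$, without his conjecture. By part 1 and [DGO, HO], the group $U/(U\cap Z)$ is also SQ-universal, is $C^*$-simple, and satisfies no nontrivial mixed identity.

In Theorem B, "simplicial" cannot be weakened to "aspherical". The irreducible aspherical arrangement $xyz(x-z)(y-z)=0$ has group $\mathbf Z\times F_2\times F_2$.

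### Method

Calvez and Wiest use a word that is both left and right normal and contains an atom and a coatom. They construct it type by type in the classical Artin monoid. Section 2 turns their idea into a general criterion, in the lattice language of [HH].

The main new step is the existence of such words. We reduce it to a property of complements in a finite lattice (Section 3), and prove that property uniformly for noncrossing partition lattices (Section 4). The dichotomy in Lemma 3.2 is modelled on Lytchak's rigidity theorem for buildings and joins [Ly]. For $G_{31}$ we use a form of Bessis's divided Garside category [Be2]. We use (DMM) only to exclude finite normal subgroups.

## 2. A contraction criterion

A *Garside lattice* is a nonempty lattice $L$ with an automorphism $\psi$ such that, for all $x,y\in L$:

- $x<\psi x$, and the interval $[x,\psi x]$ is finite;
- $y\le\psi^kx$ for some $k$.

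Put
$$\nu(x,y)=\max\{k:\psi^kx\le y\},\qquad d(x,y)=-\nu(x,y)-\nu(y,x).$$
We have $\nu(x,x)=0$ and $\nu(x,w)\ge\nu(x,y)+\nu(y,w)$. Hence $d$ is a metric on $X=L/\langle\psi\rangle$.

The elements $y_k=y\wedge\psi^kx$ satisfy $y_k\le y_{k+1}\le\psi y_k$, so $d(y_k,y_{k+1})\le1$. Also $y_k=\psi^kx$ for $k\le\nu(x,y)$, and $y_k=y$ for $k\ge-\nu(y,x)$. So the $y_k$ trace a geodesic from $x$ to $y$ in $X$. Thus $d$ is the path metric of a locally finite graph, and
$$d(x,y)=d(x,x\wedge y)+d(x\wedge y,y).\tag{1}$$

Two elements of an interval $[a,b]$ are *complementary* if their meet is $a$ and their join is $b$.

A *step* is a pair $(x,y)$ with $x<y<\psi x$. It is *short* if $y$ covers $x$, and *long* if $\psi x$ covers $y$. For two steps, write $(x,y)\to(y,w)$ if $w$ and $\psi x$ are complementary in $[y,\psi y]$.

All actions on $L$ are by lattice automorphisms commuting with $\psi$. For an action of a group $G$, a *blocking cycle* is a sequence of steps
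$$e_0\to e_1\to\dots\to e_K=ge_0\qquad(K\ge1,\ g\in G)$$
containing a short step and a long step.

**Proposition 2.1.** *Let $G$ act freely on $L$, and suppose a central element $z$ acts as a positive power of $\psi$. Suppose there is a blocking cycle. Then $G/\langle z\rangle$ acts properly on $X$, and $g$ translates a strongly contracting geodesic.*

*If moreover some finite index subgroup of $G$ has abelianization of rank at least 3, then $G/\langle z\rangle$ is acylindrically hyperbolic.*

*Proof.* The stabilizer of the class of $x$ embeds in $\mathbf Z$ by $\gamma\mapsto k$, where $\gamma x=\psi^kx$. The image of $z$ is nonzero. So $G/\langle z\rangle$ has finite vertex stabilizers and acts properly.

Extend the cycle by $e_{i+K}=ge_i$ and write $e_i=(x_i,x_{i+1})$. Any $K$ consecutive steps include a short one and a long one, and
$$x_{i+1}\wedge\psi x_{i-1}=x_i,\qquad x_{i+1}\vee\psi x_{i-1}=\psi x_i.\tag{2}$$

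*A projection to the axis.* For $y\in L$ put $f_y(i)=\nu(x_i,y)$. Since $x_{i-1}<x_i<\psi x_{i-1}$, we have $f_y(i-1)-f_y(i)\in\{0,1\}$. The second identity in (2) gives
$$f_y(i)=\min\{f_y(i-1),\,f_y(i+1)+1\}.$$
So once $f_y$ decreases, it decreases at every later step.

For $y=x_j$, the values at $j-1,j,j+1$ are $0,0,-1$. Hence $f_{x_j}(i)=-\max(0,i-j)$ and $d(x_i,x_j)=|i-j|$. Thus the $x_i$ form a geodesic $\mathcal L$, which $g$ translates by $K$.

For any $y$, the function $f_y-f_{x_0}$ is bounded. Hence there is a unique integer $\mu(y)$ with
$$f_y(i)=\text{constant}-\max(0,i-\mu(y)).$$
It depends only on the class of $y$ in $X$, and $\mu(x_j)=j$.

*Claim.* If $\mu(y)+K\le i\le\mu(w)-K$, then
$$d(y,w)=d(y,x_i)+d(x_i,w).\tag{3}$$

Choose the representatives $y,w$ so that $f_y(i)=f_w(i)=0$. Then $f_w$ vanishes on $[i,i+K]$. Choose a long step $e_j$ with $i\le j<i+K$. We have $x_{j+1}\le w$ and $\psi x_j\not\le w$, so $w\wedge\psi x_j=x_{j+1}$. Taking the meet with $\psi x_{j-1}$ and using (2) gives $w\wedge\psi x_{j-1}=x_j$. By descending induction,
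$$w\wedge\psi x_i=x_{i+1}.$$

The reversed sequence $x'_k=\psi^kx_{i-k}$ also satisfies (2). Its step $(x'_k,x'_{k+1})$ is long exactly when $e_{i-k-1}$ is short. Moreover $\nu(x'_k,y)=f_y(i-k)-k=0$ for $0\le k\le K$. The same argument therefore gives
$$y\wedge\psi x_i=x'_1=\psi x_{i-1}.$$

By (2), the element $t=y\wedge w$ satisfies $t\wedge\psi x_i=x_i$. If $t\wedge\psi^kx_i=x_i$ for some $k\geq1$, then $t\le\psi t$ gives
$$x_i\le t\wedge\psi^{k+1}x_i\le t\wedge\psi(t\wedge\psi^kx_i)=x_i.$$
Taking $k$ large gives $t=x_i$, and (3) follows from (1).

*Contraction.* Apply (3) to $y$ and a point of $\mathcal L$. It shows that every point $x_j$ of $\mathcal L$ closest to $y$ satisfies $|j-\mu(y)|<2K$.

If $d(y,w)\le d(y,\mathcal L)$, then (3) also forces $|\mu(y)-\mu(w)|<2K$. So closest points to $y$ and to $w$ are at distance less than $6K$. This is strong contraction.

A group acting properly on a geodesic space with a strongly contracting element is virtually cyclic or acylindrically hyperbolic ([BBF, Theorem H] and [Os, Theorem 1.2]). The hypothesis on the abelianization excludes the first case. ∎

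## 3. Complements in finite lattices

Let $\Lambda$ be a finite lattice with least element $\hat0$ and greatest element $\hat1$. Let $\approx$ be the equivalence relation generated by having a common complement. Call $\Lambda$ *mixing* if all elements of $\Lambda\setminus\{\hat0,\hat1\}$ are equivalent.

A lattice of rank 1 is mixing. A complemented lattice of rank 2 is mixing exactly when it has at least three atoms.

**Lemma 3.1.** *Let $G$ act on a Garside lattice with finitely many orbits. Suppose there is a $G$-equivariant family of anti-automorphisms $\kappa_x$ of the intervals $[x,\psi x]$, each sending every element to one of its complements. If some $[x,\psi x]$ is mixing and has more than two elements, then there is a blocking cycle.*

*Proof.* For steps, write $(x,y)\perp(x,y')$ if $y,y'$ are complementary in $[x,\psi x]$. The maps
$$\Phi(x,y)=(y,\psi x),\qquad\kappa(x,y)=(x,\kappa_xy)$$
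are $G$-equivariant permutations of the set of steps. By definition, $e\to e'$ if and only if $\Phi e\perp e'$.

Write $e\leadsto e'$ if a nonempty sequence of arrows leads from $e$ to a $G$-translate of $e'$. This relation is transitive.

The permutations $T_\pm=\kappa^{\pm1}\Phi$ satisfy $e\to T_\pm e$. They have finite order on the finite set of $G$-orbits of steps, so $T_\pm e\leadsto e$. Hence, whenever $a\perp b$,
$$\kappa^{\pm1}a=T_\pm\Phi^{-1}a\leadsto\Phi^{-1}a\to b.$$

Now suppose $e\perp f\perp e'$. Applying this to $\kappa e\perp\kappa f$ and to $f\perp e'$ gives $e\leadsto\kappa f\leadsto e'$. So any two steps starting at a point $x$ with $[x,\psi x]$ mixing lead to each other. Take one short and one long. ∎

Now assume $\Lambda$ is *relatively complemented*: every element of every interval has a complement in that interval. We use three elementary facts.

**(R1)** *Elements with a common complement in an interval have one in $\Lambda$.*

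Let $u\in[a,b]$. Let $v$ be a complement of $b$ in $[u,\hat1]$, and let $w$ be a complement of $a$ in $[\hat0,v]$. Every complement $s$ of $u$ in $[a,b]$ satisfies $s\vee v=\hat1$ and $s\wedge v=a$. Hence $s\vee w=\hat1$ and $s\wedge w=\hat0$.

**(R2)** *Complements of equivalent elements are equivalent.*

Indeed, $s\approx t$ means that $s,t$ are joined by a walk of even length in the graph of complementary pairs.

**(R3)** *If $p\le b\wedge t$ and $b\not\le t$, then some cover of $p$ lies below $b$ but not below $t$.*

Take a cover of $p$ lying below a complement of $b\wedge t$ in $[p,b]$.

By a *projective plane* we mean a graded lattice of rank 3 whose atoms and coatoms are the points and lines of a nondegenerate projective plane.

**Lemma 3.2.** *Let $\Lambda$ be a finite, graded, relatively complemented lattice of rank $N\ge3$. Let $h\ne h'$ be coatoms, and let $q$ be an atom lying below neither. If $[\hat0,h]$ is mixing, then $\Lambda$ is mixing or is a projective plane.*

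*Proof.* By (R1), all $y$ with $\hat0<y<h$ lie in one class $A$ of $\Lambda$. By (R2), all complements of elements of $A$ lie in one class $A^*$, and complements of elements of $A^*$ lie in $A$.

An atom is complementary to every coatom not above it. By (R3), some atom below $h$ is not below $h'$. It shares the complement $h'$ with $q$. Thus $q\in A$ and $h\in A^*$.

Let $t\ne\hat1$ with $t\not\le h$.

- If $t\wedge h=\hat0$, then $t$ is a complement of $h$, so $t\in A$.
- If $t\wedge h\ne\hat0$, let $y$ be a complement of $t\wedge h$ in $[\hat0,h]$. Then $\hat0<y<h$, and $y$ is a complement of $t$. So $t\in A^*$.

Thus $\Lambda$ is mixing if $A=A^*$. Assume from now on that $A\ne A^*$.

*Case $N=3$.* All atoms lie in $A$, so all coatoms lie in $A^*$. No two atoms are complementary, so two distinct atoms lie below a unique coatom. Dually, two distinct coatoms meet in an atom.

By (R3), choose an atom $q'\le h'$ with $q'\not\le h$. It differs from $q$. There are at least three atoms below $h$, and only one of them is below $q\vee q'$. Two of the others, together with $q$ and $q'$, are four points with no three collinear. So $\Lambda$ is a projective plane.

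*Case $N\ge4$.* Put $k=h\wedge h'$. If $k<y<h$ for some $y$, then a complement of $k$ in $[\hat0,h']$ is a common complement of $y\in A$ and $h\in A^*$. This is impossible. So $h$ covers $k$, and $k\in A$.

Both $k$ and $q$ lie in $A$, so they are not complementary. As $k\wedge q=\hat0$, this means $k\vee q\ne\hat1$. Since $h\vee q=\hat1$, it follows that
$$(k\vee q)\wedge h=k.$$

Choose an atom $p\le k$. By (R3), $p$ has covers $s\le h$ and $t\le k\vee q$, neither below $h'$. Both are complements of $h'$ in $[p,\hat1]$, so $s\approx t$ by (R1).

The element $s$ has rank $2<N-1$, so $s\in A$. On the other hand $t\not\le h$, since otherwise $t\le k\le h'$. As $t\wedge h=p\neq\hat0$, we get $t\in A^*$. This is a contradiction. ∎

## 4. Dual braid monoids and $G_{31}$

In this section $W\subset\mathrm{GL}(V)$ is irreducible and well-generated of rank $n\ge2$, and all its reflections have order 2. Fix an invariant positive definite Hermitian form on $V$.

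Let $\ell$ be the reflection length on $W$. Write $s\preccurlyeq u$ if $\ell(s)+\ell(s^{-1}u)=\ell(u)$. We use the following results of Bessis [Be1, §§7–8 and Theorem 12.4].

- **(B1)** $B$ is a Garside group whose Garside element $\delta$ maps to a Coxeter element $c$. The map $B\to W$ restricts to an isomorphism from the lattice $[1,\delta]$ of simple elements, with the prefix order, onto $([1,c],\preccurlyeq)$.
- **(B2)** The element $c$ has length $n$ and no nonzero fixed vector. The factors of any expression of $c$ as a product of $n$ reflections generate $W$. (All such expressions are Hurwitz equivalent, and one of them generates.)
- **(B3)** In type $E_8$ the full twist is $\pi=\delta^{30}$. Its square roots are all conjugate. It has a fourth root $\rho$, and $C_B(\rho)\cong B(G_{31})$.

We identify simple elements with their images in $[1,c]$. By (B1), a relation $st=u$ in $[1,c]$ with $\ell(s)+\ell(t)=\ell(u)$ also holds in $B$.

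### 4.1. Intervals below $c$

Put $M(u)=\operatorname{im}(u-1)$ for $u\in W$. We have $M(st)\subset M(s)+M(t)$, so $\dim M(u)\le\ell(u)$. Since $M(c)=V$ and $\ell(c)=n$, it follows that
$$\dim M(u)=\ell(u),\qquad M(u)=M(s)\oplus M(s^{-1}u)\qquad(s\preccurlyeq u\preccurlyeq c).\tag{4}$$

The length $\ell$ is invariant under conjugation. So every factor of a length-additive factorization of $u$ is $\preccurlyeq u$. In particular, $M(u)$ is spanned by the lines $M(r)$ of the reflections $r\preccurlyeq u$.

It also follows that $\kappa_u(s)=s^{-1}u$ is an anti-automorphism of $[1,u]$. By (4), $\kappa_u(s)$ is a complement of $s$ in $[1,u]$. Since $[a,b]\cong[1,a^{-1}b]$, every $[1,u]$ with $u\preccurlyeq c$ is graded by $\ell$ and relatively complemented.

**Lemma 4.1.** *No interval $[1,u]$ with $u\preccurlyeq c$ is a projective plane.*

*Proof.* Suppose it is one. A unitary reflection $r$ of order 2 is determined by $M(r)$. So $M$ maps the atoms injectively to points of $\mathbf P(M(u))\cong\mathbf P^2(\mathbf C)$. It maps coatoms to lines and preserves incidence.

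It also preserves non-incidence. Suppose an atom $r$ is not below a coatom $v$, but $M(r)\subset M(v)$. Every coatom $t$ above $r$ contains the second atom $t\wedge v$, so $M(t)=M(v)$. Every atom lies below such a $t$. Hence $M(u)\subset M(v)$, contrary to (4).

The image of the atoms is therefore a finite set which contains a projective frame and is closed under intersecting distinct lines spanned by its points. But these operations produce from a frame all points with rational coordinates in that frame. This is a contradiction. ∎

**Lemma 4.2.** *Let $1\ne w\preccurlyeq wr\preccurlyeq c$, where $r$ is a reflection and $[1,w]$ is mixing. Then $[1,wr]$ is mixing or $M(r)\perp M(w)$.*

*Proof.* Suppose $r$ commutes with $w$. Then $M(r)$ is an eigenline of $w$. By (4) it is not contained in $M(w)$, so its eigenvalue is 1. Hence $M(r)\perp M(w)$.

Otherwise $w$ and $r^{-1}wr$ are distinct coatoms of $[1,wr]$. The atom $r$ is complementary to both, because $\kappa_{wr}(w)=r$ and $\kappa_{wr}(r)=r^{-1}wr$. If $\ell(w)=1$, these are three distinct atoms in a lattice of rank 2, which is therefore mixing. If $\ell(w)\ge2$, apply Lemmas 3.2 and 4.1. ∎

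### 4.2. The Garside lattices

We treat two cases together.

- **Case I.** Put $G=B$, $\psi(x)=x\delta$ and $\sigma(s)=\delta^{-1}s\delta$.
- **Case II.** Let $W$ have type $E_8$. Put $G=C_B(\rho)\cong B(G_{31})$, $\psi(x)=\rho x\delta^{-7}$ and $\sigma(s)=\delta^7s\delta^{-7}$.

In Case II we have $c^{15}=-1$, so $\delta^{15}$ commutes with all simple elements and is central. By (B3), $\rho^2=\delta^{15}$. Hence $\psi^2(x)=x\delta$.

In both cases $\psi$ is an automorphism of the lattice $B$ with its prefix order $\le$. It commutes with left multiplication by $G$, and $\psi(xs)=\psi(x)\sigma(s)$. On simple elements, $\sigma$ is conjugation by a power of $c$. Define
$$L=\{x\in B:x\le\psi x\}.$$
This is a sublattice, invariant under $\psi^{\pm1}$ and $G$. It is all of $B$ in Case I, and it contains $1\wedge\psi(1)$ in Case II.

If $x\le y\le\psi x$ in $B$, then $y\le\psi x\le\psi y$, so $y\in L$. For $x\in L$ the element $u_x=x^{-1}\psi(x)$ is simple, and $s\mapsto xs$ identifies $[1,u_x]$ with $[x,\psi x]$. Since $\psi$ or $\psi^2$ is right multiplication by $\delta$, the pair $(L,\psi)$ is a Garside lattice. We have
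$$u_{xs}=s^{-1}u_x\,\sigma(s)\quad(s\preccurlyeq u_x),\qquad 
\delta=\begin{cases}u_x&\text{in Case I,}\\ u_x\,\sigma(u_x)&\text{in Case II.}\end{cases}\tag{5}$$
In particular $\ell(u_x)$ equals $n$ in Case I and 4 in Case II.

The action of $G$ on $L$ is free. We have $u_x=u_y$ if and only if $yx^{-1}\in G$, so there are finitely many orbits. The maps $xs\mapsto x\kappa_{u_x}(s)$ form an equivariant family as in Lemma 3.1. Finally, a central positive power $z$ of $\delta$ lies in $G$ and acts as a positive power of $\psi$.

**Proposition 4.3.** *Some interval $[1,u_x]$ with $x\in L$ is mixing. Consequently $L$ has a blocking cycle.*

*Proof.* Consider the pairs $(x,w)$ with $x\in L$, $1\ne w\preccurlyeq u_x$ and $[1,w]$ mixing. They exist, since $w$ may be a reflection. Choose one with $\ell(w)$ maximal and write $u_x=wv$. We show that $v=1$.

For each reflection $r\preccurlyeq v$ we have $w\preccurlyeq wr\preccurlyeq u_x$. Maximality and Lemma 4.2 give $M(r)\perp M(w)$. Hence $M(v)\perp M(w)$, so $v$ and $w$ commute. Thus $u_x=vw$, and (5) gives
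$$u_{xv}=w\,\sigma(v).$$

The pair $(xv,w)$ is again maximal. Repeating the argument gives $M(\sigma^iv)\perp M(w)$ for all $i\ge0$. Since $\sigma$ is conjugation by a unitary map of finite order, the subspaces
$$V_1=\sum_iM(\sigma^iw),\qquad V_2=\sum_iM(\sigma^iv)$$
are orthogonal.

By (5), $c$ equals $wv$ or $wv\,\sigma(w)\sigma(v)$. Refine this to a product of $n$ reflections. Each of them has its line $M(r)$ in $V_1$ or in $V_2$, so each preserves $V_1$. By (B2), $W$ preserves $V_1\ne0$. Irreducibility gives $V_1=V$, so $V_2=0$ and $v=1$.

The last assertion follows from Lemma 3.1, since $\ell(u_x)\ge2$. ∎

## 5. Proof of Theorem A

Let $W$ be any irreducible complex reflection group of rank $n\ge2$. It has at least three reflecting hyperplanes, so the abelianization of $P$ has rank at least 3.

We first show that $B/\langle z\rangle$ is acylindrically hyperbolic for some nontrivial central $z$. By the Shephard–Todd classification, the following cases are exhaustive. The identifications of braid groups are in [BMR].

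1. *$W$ is well-generated with all reflections of order 2, or $W=G_{31}$.* Apply Propositions 4.3 and 2.1. This covers all of $(*)$.
2. *$W$ is $G_{25}$, $G_{26}$ or $G_{32}$.* Then $B$ is the Artin group of type $A_3$, $B_3$ or $A_4$, which falls under case 1.
3. *$W=G(de,e,n)$ with $d\ge2$.* Then $B$ has finite index in $B(G(de,1,n))$, the Artin group of type $B_n$. Acylindrical hyperbolicity passes to finite index subgroups.
4. *$n=2$.* Let $\pi$ be the full twist. Then $P/\langle\pi\rangle$ is the fundamental group of a sphere with at least three punctures. So $B/\langle\pi\rangle$ is a non-elementary hyperbolic group.

Since $Z(B)$ is cyclic, $Z(B)/\langle z\rangle$ is finite. Acylindrical hyperbolicity passes to quotients by finite normal subgroups [MO, Lemma 1]. Hence $B/Z(B)$ is acylindrically hyperbolic.

Let $\lambda:B\to\mathbf Z$ be the winding number of the discriminant. It is nonzero on the full twist, so it is injective on $Z(B)$. Thus any commutator lying in $Z(B)$ is trivial.

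Suppose the image $\bar f$ of $f\in B$ lies in a finite normal subgroup of $B/Z(B)$. The preimage $U$ of the centralizer of $\bar f$ has finite index and contains $f$. For $u\in U$, the commutator $[f,u]$ is central, hence trivial. So $f\in Z(U)\subset Z(B)$ by (DMM), and $\bar f=1$. ∎

## 6. Proof of Theorem B

Let $\mathcal A$ be an irreducible simplicial arrangement in $\mathbf R^n$, with $n\ge2$. Let $L$ be the vertex set of the universal cover of its Salvetti complex, ordered by positive paths. The group $G$ acts freely on $L$, and the quotient is the set of chambers.

We use Deligne's results [De] in the following form (see also [Be2, HH]).

- The complexified complement is aspherical.
- $L$ is a Garside lattice. For $x$ above a chamber $C$, the element $\psi x$ is the endpoint of the lift of a minimal gallery from $C$ to $-C$. The map $\psi^2$ is the action of a central element $z$.
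- The interval $[x,\psi x]$ projects isomorphically onto the set of chambers, ordered by inclusion of the sets of hyperplanes separating them from $C$.

### 6.1. Descent sets

The $G$-orbits of steps are the pairs of chambers $(C,D)$ with $D\ne\pm C$. Let $\operatorname{Des}(C,D)$ be the set of walls of $C$ separating $C$ from $D$, and call its elements *descents*. There are between 1 and $n-1$ of them.

In the poset of chambers based at $D$, the atoms below $E$ correspond to $\operatorname{Des}(D,E)$. The coatoms above $E$ correspond to the other walls of $D$. So two chambers are complementary exactly when their descent sets are complementary. Applying this to $E$ and $-C$ gives
$$(C,D)\to(D,E)\iff\operatorname{Des}(D,C)=\operatorname{Des}(D,E).\tag{6}$$

In particular $(C,D)\to(D,C)$. Any arrow $(C,D)\to(D,E)$ can be undone, by
$$(D,E)\to(E,D)\to(D,C)\to(C,D).$$
So reachability by arrows is an equivalence relation $\sim$. It satisfies $(C,D)\sim(D,C)$, and $(C,D)\sim(C,D')$ whenever these two pairs have the same descent set.

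A pair $(C,D)$ with $n-1$ descents is therefore equivalent to a long step $(C,D')$, with $D'$ adjacent to $-C$. Starting from a short step, we obtain a blocking cycle by repeated use of the next lemma.

**Lemma 6.1.** *A pair with $m\le n-2$ descents is equivalent to a pair with $m+1$ descents.*

### 6.2. Proof of Lemma 6.1

Write the first chamber as $C=\{\alpha_1>0,\dots,\alpha_n>0\}$, and put $H_i=\ker\alpha_i$. Every hyperplane of $\mathcal A$ has an equation $\sum a_i\alpha_i=0$ with all $a_i\ge0$. Its *support* is $\{i:a_i>0\}$.

Let $\Gamma(C)$ be the graph on $\{1,\dots,n\}$ whose edges are the supports of size 2. Irreducibility implies that $\Gamma(C)$ is connected [CM, §3]. Restrictions and localizations of simplicial arrangements are simplicial [CM, §2].

*Step 1: every face of $C$ has a connected graph in the restriction of $\mathcal A$ to its span.*

By induction it suffices to treat the facet in $H_k$. Edges not containing $k$ persist. We show that any two neighbours $i,j$ of $k$ become adjacent.

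If they do not, every support contained in $\{i,j,k\}$ lies in $\{i,k\}$ or $\{j,k\}$. The corresponding rank 3 localization then meets the affine plane $\alpha_k=1$ in two families of parallel lines, each with at least two members. So it has a four-sided chamber, contradicting simpliciality.

*Step 2: rank 3, assuming only that $\Gamma(C)$ is connected.*

Let $C_i$ be the neighbour of $C$ across $H_i$. If $\{i,j\}$ is an edge, at least three hyperplanes contain $H_i\cap H_j$. So $H_j$ is not a wall of $C_i$, and $H_i$ is not a wall of $C_j$. Only $H_i$ and $H_j$ separate $C_i$ from $C_j$. Hence
$$(C,C_i)\sim(C_i,C)\sim(C_i,C_j)\sim(C_j,C_i)\sim(C_j,C)\sim(C,C_j).$$
By connectedness, all pairs $(C,D)$ with one descent are equivalent.

Number the walls so that 2 is adjacent to both 1 and 3. There are hyperplanes $\alpha_1+a\alpha_2=0$ and $\alpha_3+b\alpha_2=0$ with $a,b>0$. Both contain the vector $v$ with $\alpha$-coordinates $(a,-1,b)$.

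Take $p\in C$, and let $D$ be the chamber containing $v-\varepsilon p$ for small $\varepsilon>0$. Then $\operatorname{Des}(C,D)=\{H_2\}$. The vector $v$ spans an extremal ray of $D$, and both walls of $D$ through it separate $D$ from $C$. So the equivalent pair $(D,C)$ has two descents.

*Step 3: rank $n\ge4$.*

Let $J$ index the given descent set, so that $|J|=m$. Choose a three-element set $I$ of indices with $|I\cap J|=1$. Put $Y=\bigcap_{l\notin I}H_l$. Let $\mathcal A^Y$ be the restriction to $Y$, which has rank 3, and let $\mathcal A_Y$ be the set of hyperplanes containing $Y$.

Take $p\in C$. Define $\omega$ by $\alpha_l(\omega)=0$ for $l\in J$ and $\alpha_l(\omega)=1$ otherwise. Put $q=\omega-\varepsilon p$ for small $\varepsilon>0$. A hyperplane separates $p$ from $q$ exactly when it contains $\omega$.

The $\mathcal A_Y$-chambers of $p$ and $q$ share the face containing $\omega$, which has codimension $|J\setminus I|=m-1$. So each of these two chambers has exactly $m-1$ walls separating $p$ from $q$. For the chamber of $p$, these are the $H_l$ with $l\in J\setminus I$.

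For a chamber $F$ of $\mathcal A^Y$, let $F_p$ be the chamber of $\mathcal A$ reached by moving slightly from $F$ in the direction $p$. Its walls are the $n-3$ walls of the $\mathcal A_Y$-chamber of $p$, together with three hyperplanes cutting $Y$ in the walls of $F$. Define $F_q$ in the same way.

A hyperplane containing $Y$ separates $F_p$ from $F'_q$ exactly when it separates $p$ from $q$. Any other hyperplane does so exactly when it separates $F$ from $F'$. Hence
$$|\operatorname{Des}(F_p,F'_q)|=m-1+|\operatorname{Des}(F,F')|.$$
By (6), an arrow $(F,F')\to(F',F'')$ in $\mathcal A^Y$ lifts to an arrow $(F_p,F'_q)\to(F'_q,F''_p)$. Both statements also hold with $p$ and $q$ exchanged.

Let $F$ be the face of $C$ spanning $Y$, and let $F'$ be its neighbour across the wall indexed by $I\cap J$. Then $F_p=C$, and the descents of $(F_p,F'_q)$ are indexed by $J$. So this pair is equivalent to the given one.

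By Steps 1 and 2, a sequence of arrows in $\mathcal A^Y$ leads from $(F,F')$ to a pair with two descents. Its lift ends at a pair with $m+1$ descents. ∎

### 6.3. Conclusion

The abelianization of $G$ has rank $|\mathcal A|\ge3$. By Proposition 2.1, $G/\langle z\rangle$ is acylindrically hyperbolic. Its center is therefore finite [Os, §7], so $\langle z\rangle$ has finite index in $Z(G)$.

The complexified complement is the product of $\mathbf C^*$ and its projectivization. Thus $G=\mathbf Z\times G_0$, where $G_0$ is the fundamental group of an aspherical manifold and so is torsion-free. Since $Z(G)$ is virtually cyclic, $Z(G_0)$ is finite, hence trivial.

So $Z(G)=\mathbf Z$, and $G/Z(G)\cong G_0$ is acylindrically hyperbolic by [MO, Lemma 1]. ∎

## 7. Proof of Theorem C

In both settings there is a homomorphism $\lambda:G\to\mathbf Z$ that is injective on $Z$. Write bars for images in $\bar G=G/Z$.

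Fix a non-elementary acylindrical action of $\bar G$ on a hyperbolic Cayley graph [Os, Theorem 1.2]. We use the following facts from [Os, §7], [DGO, §6] and [Hu, §5].

- An infinite commensurated subgroup of a non-elementary subgroup is non-elementary.
- A loxodromic element $g$ lies in a unique maximal virtually cyclic subgroup $E(g)$. This subgroup contains the centralizer of $g$, and $E(g^k)=E(g)$ for $k\ne0$.
- For a non-elementary subgroup $S$, let $E(S)$ be the intersection of the $E(g)$ over all loxodromic $g\in S$. It is the largest finite subgroup of $\bar G$ normalized by $S$.
- If $E(S)=1$, then $S$ contains loxodromic elements $g_1,g_2$ with $E(g_i)=\langle g_i\rangle$ and $\langle g_1\rangle\cap\langle g_2\rangle=1$.

The group $E(S)$ does not change when $S$ is replaced by a finite index subgroup. So it is normalized by every group in which $S$ is commensurated.

Let $U=U_0\le\dots\le U_k=G$ be a chain as in the definition. All the $\bar U_i$ are infinite, and $E(\bar G)=1$ by Theorem A or B. By descending induction, each $\bar U_i$ is non-elementary and $E(\bar U_i)\subset E(\bar U_{i+1})=1$. This proves part 1.

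For part 2, take $S=\bar U$ in the last fact, and let $a,b\in U$ lift $g_1,g_2$. The images of $C_G(a)$ and $C_G(b)$ lie in $\langle g_1\rangle$ and $\langle g_2\rangle$, which gives the three equalities.

Let $N$ be normal in $U$ and not contained in $Z$. By part 1, $\bar N$ is infinite. So $N$ itself satisfies the hypothesis of the theorem. Finite index subgroups of $G$ satisfy it too, and the final sentence of the theorem follows by induction.

For part 3, let $N_1,N_2$ be two such normal subgroups, and suppose $N_1\cap N_2\subset Z$. Then $[N_1,N_2]\subset Z\cap\ker\lambda=1$. Part 2 for $N_1$ gives $N_2\subset C_G(N_1)=Z$, a contradiction.

For part 4, such a subgroup $N$ has an acylindrically hyperbolic quotient, so it is not nilpotent. Hence the Fitting subgroup of $U$ is $U\cap Z$.

The Frattini subgroup of a countable acylindrically hyperbolic group is finite [Hu], so that of $\bar U$ is trivial. That of $\lambda(U)\le\mathbf Z$ is also trivial. A surjection maps the Frattini subgroup into the Frattini subgroup. So the Frattini subgroup of $U$ lies in $Z\cap\ker\lambda=1$. ∎
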